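\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate,fullpage}

\newtheorem{Conjecture}{Conjecture}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem*{Main}{Main Theorem}
\newcommand{\ve}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[The Farmer--Ki conjecture in general]{Gaps between zeros and zeros of the derivative:\\ the Farmer--Ki conjecture in general}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Farmer and Ki conjectured that many zeros of the derivative near the critical line, or near the unit circle, force a positive proportion of small gaps between zeros. Radziwi\l\l\ proved this for $\zeta(s)$. We prove it for all polynomials with zeros on the unit circle, under an optimal hypothesis which is exponentially weaker than the conjectured one. More precisely, critical points at normalized distance at most $\ve$ from the circle correspond to gaps of length at most about $4\sqrt\ve$, up to a weighted count of close triples. We determine exactly which weights are allowed. The proofs use no arithmetic, and apply to any $L$-function satisfying the Riemann Hypothesis, in every sufficiently high interval of length one.
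\end{abstract}
\maketitle

\section{Introduction.}

On the Riemann Hypothesis the non-real zeros $\rho'=\beta'+i\gamma'$ of $\zeta'(s)$ satisfy $\beta'\geq\frac12$ \cite{Speiser}. Those very near the half-line are a source of loss in Levinson's method \cite{Levinson}. Two close zeros of $\zeta(s)$ produce such a $\rho'$, and one would like to know to what extent they all arise in this way.

\textit{Note:} Every $L$-function below is assumed to satisfy the Riemann Hypothesis. Zeros are counted with multiplicity, and $\gamma_1\leq\gamma_2\leq\cdots$ are the positive ordinates.

\begin{Conjecture}[Soundararajan \cite{Sound}]
For $\zeta(s)$, we have $\liminf(\beta'-\frac12)\log\gamma'=0$ if and only if $\liminf(\gamma_{j+1}-\gamma_j)\log\gamma_j=0$.
\end{Conjecture}

Zhang \cite{Zhang} proved the ``if'' part. The obstacle to the other part was identified by Ki \cite{Ki}: an imbalance among distant zeros can also push $\rho'$ towards the line. Farmer and Ki therefore asked how often this happens. For an $L$-function of degree $d$ put $\ell=d\log T$ and
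\begin{align*}
m(\delta)&=\liminf_{T\to\infty}\frac{2\pi}{T\ell}\,\#\{T\leq\gamma_j\leq2T:(\gamma_{j+1}-\gamma_j)\ell\leq\delta\},\\
m'(\ve)&=\liminf_{T\to\infty}\frac{2\pi}{T\ell}\,\#\{T\leq\gamma'\leq2T:0\leq(\beta'-\tfrac12)\ell\leq\ve\}.
\end{align*}
Similarly, let $P$ be a polynomial of degree $n$ with all its zeros on the unit circle. Write them as $e^{i\theta_j/n}$, with $\theta_j\leq\theta_{j+1}$ and $\theta_{j+n}=\theta_j+2\pi n$, and put
$$
m_P(\delta)=\frac1n\#\{1\leq j\leq n:\theta_{j+1}-\theta_j\leq\delta\},\qquad
m_P'(\ve)=\frac1n\#\{w:P'(w)=0,\ |w|\geq e^{-\ve/n}\}.
$$
For a sequence of such polynomials, $m$ and $m'$ denote the lower limits of $m_P$ and $m'_P$. In both settings the mean gap is $2\pi$.

\begin{Conjecture}[Farmer and Ki \cite{FK}]
If $m'(\ve)\gg\ve^{\alpha}$ for some $\alpha<2$, then $m(\delta)>0$ for every $\delta>0$.
\end{Conjecture}

The conjecture was posed both for $\zeta(s)$ and for sequences of polynomials. Radziwi\l\l\ \cite{Rad} proved it for $\zeta(s)$, with any fixed $\alpha$, by means of moments of Dirichlet polynomials. He showed that $m'(\ve)\gg\ve^{\alpha}$ and $m(\sqrt\ve)\gg\ve^{\alpha}$ are equivalent up to an arbitrarily small loss in the exponent, and conjectured that either one implies $m'(\ve)\asymp m(\sqrt\ve)$. Ge \cite{Ge} proved the lower bound $m(\sqrt\ve)\leq m'(\ve)$ for $\zeta(s)$ and small $\ve$.

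A general polynomial obeys no such moment bounds, and in that setting the exponent $2$ was thought to be best possible \cite{FK}. We show that moment bounds are not needed, and that a much more precise relation holds for each individual polynomial. Call a non-increasing function $\varphi:[0,\infty)\to(0,1]$ \textit{admissible} if
$$
\int_1^\infty\log\frac1{\varphi(u)}\,\frac{du}{u^2}<\infty .
$$
Thus $\exp(-u^{a})$ is admissible for $0<a<1$, but not for $a=1$.

\begin{Main}
Let $\varphi$ be admissible and $0<\tau<1$. There are $C,\ve_0>0$, depending only on $\varphi$ and $\tau$, such that for every $P$ with all its zeros on the unit circle and every $0<\ve<\ve_0$,
$$
m_P\big((4-\tau)\sqrt\ve\big)\leq m_P'(\ve)\leq m_P\big((4+\tau)\sqrt\ve\big)+\frac Cn\sum_{j=1}^n\varphi\Big(\frac{\theta_{j+2}-\theta_j}{\sqrt\ve}\Big).
$$
If $\varphi:[0,\infty)\to(0,1]$ is non-increasing and not admissible, no such constants exist.
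\end{Main}

When only one gap length is specified we can find the extremal behavior up to a constant factor.

\begin{theorem}\label{sharp}
For every such $P$, every $0<\delta\leq2\pi$ and every $\ve>0$,
$$
m_P'(\ve)\ll\frac1n\#\{1\leq j\leq n:\theta_{j+1}-\theta_j<\delta\}+\exp\Big(-\frac{\delta}{\sqrt{2\ve}}\Big)
$$
with an absolute implied constant. If $\delta<2\pi$, the sequence of polynomials with $\theta_j=j\delta$ for $1\leq j\leq n$ has
$$
m'(\ve)\sim\frac{4\sin(\delta/2)}{\delta}\exp\Big(-\frac{\delta}{\sqrt{2\ve}}\Big)\qquad(\ve\to0).
$$
\end{theorem}

Zeros equally spaced on an arc are the example on which Farmer and Ki based their conjecture. They believed it to be extremal, and Theorem~\ref{sharp} confirms this. From plots they inferred that it has $m'(\ve)\gg\ve^2$, whereas the decay is in fact exponential.

Both results carry over to $L$-functions, with no averaging over the height.

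\begin{theorem}\label{Lfn}
Let $L(s)$ be a fixed $L$-function of degree $d$, in the sense of \cite[Chapter 5]{IK}. Let $\varphi$ be admissible and $0<\tau<1$. Let $T$ be large, $\ell=d\log T$, and let $U\leq T$ be a positive integer. Let $\mathcal N(\delta)$ count the gaps $[\gamma_j,\gamma_{j+1}]\subset[T,T+U)$ of length at most $\delta/\ell$. Let $\mathcal N'(\ve)$ count the zeros of $L'(s)$ with $T\leq\gamma'<T+U$ and $0\leq\beta'-\frac12\leq\ve/\ell$. Then for $0<\ve<\ve_0(L,\varphi,\tau)$,
$$
\mathcal N\big((4-\tau)\sqrt\ve\big)-U\leq\mathcal N'(\ve)\leq\mathcal N\big((4+\tau)\sqrt\ve\big)+2U+O\bigg(\sum_{j\in\mathcal J}\varphi\Big(\frac{(\gamma_{j+2}-\gamma_j)\ell}{\sqrt\ve}\Big)\bigg),
$$
where $\mathcal J=\{j:T-1\leq\gamma_j\leq T+U+1\}$. Moreover, for $0<\delta\leq2\pi$,
$$
\mathcal N'(\ve)\ll_L\#\{j\in\mathcal J:(\gamma_{j+1}-\gamma_j)\ell<\delta\}+U\ell\exp\Big(-\big(1+O_L(1/\ell)\big)\frac{\delta}{\sqrt{2\ve}}\Big).
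$$
\end{theorem}

With $U=T$, the last bound shows that $m'(\ve)\geq\ve^\alpha$ implies
$$
m\big((\alpha+1)\sqrt{2\ve}\log(1/\ve)\big)\gg m'(\ve)
$$
for small $\ve$. This replaces the power of $\ve$ lost in \cite{Rad} by a logarithm. With $U=1$, it shows that if the normalized gaps are bounded below then $(\beta'-\frac12)\log\gamma'\gg(\log\log\gamma')^{-2}$. For $\zeta(s)$ this is a theorem of Garaev and Y{\i}ld{\i}r{\i}m \cite{GY}.

The following corollaries hold both for $L$-functions and for sequences of polynomials. The first contains Conjecture 2.

\begin{corollary}
If $\limsup_{\ve\to0}\sqrt\ve\log m'(\ve)=0$, then $m(\delta)>0$ for every $\delta>0$. For polynomials, the hypothesis cannot be weakened to $m'(\ve)\gg\exp(-c/\sqrt\ve)$ with any fixed $c>0$.
\end{corollary}

For $\zeta(s)$, Farmer and Ki \cite{FK} assumed $\sqrt\ve\log m'(\ve)\to0$ and obtained a proportion $\gg1/\log\log T$ of small gaps.

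\begin{corollary}
Suppose that for each $\delta>0$ the lower limit defining $m(\delta)$ is a limit, and is positive.
\begin{enumerate}[(i)]
\item Radziwi\l\l's relation $m'(\ve)\asymp m(\sqrt\ve)$ holds as $\ve\to0$ if and only if $m(2\delta)\ll m(\delta)$.
\item Suppose that $m(\delta)\sim\kappa\delta^A$ as $\delta\to0$, with $\kappa,A>0$, and that two consecutive gaps have total length at most $\delta$ with upper density $o(\delta^A)$. Then $m'(\ve)\sim\kappa(16\ve)^{A/2}$.
\end{enumerate}
\end{corollary}

Part (ii) is the transfer rule of Due\~nez et al.\ \cite{Duenez}, whose derivation assumed that only close pairs contribute. Random matrix statistics give $\kappa=1/(72\pi)$, $A=3$ and $O(\delta^8)$ for triples, and hence Mezzadri's law $m'(\ve)\sim(8/9\pi)\ve^{3/2}$ \cite{Mezzadri}.

We do not settle Conjecture 1, nor do we produce small gaps between zeros of $\zeta(s)$. The example in Theorem~\ref{sharp} shows that an argument valid for all polynomials cannot prove Conjecture 1.

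\section{Main ideas}

Both settings reduce to one local problem. Given real numbers $\theta_1\leq\cdots\leq\theta_N$, write
$$
\Delta_j=\theta_{j+1}-\theta_j,\qquad F(z)=\sum_{j=1}^N\frac1{z-\theta_j}.
$$
Fix $B\geq1$ and $0<\eta\leq\frac1{100}$. Let $I$ be a bounded interval with $|I|\geq1$ and $N\leq B|I|$. Let $g$ be analytic on the closed rectangle $\Re z\in\overline I$, $|\Im z|\leq1$, and satisfy there
\begin{equation}\label{model}
|g|\leq B,\qquad|g'|\leq1,\qquad|\Im g-\tfrac12|\leq\eta .
\end{equation}
We think of $F+g$ as a logarithmic derivative. Accordingly the \textit{critical points} are the zeros of $F+g$, together with one point $\theta_j$ for each $j$ with $\Delta_j=0$. Let $M'(\ve)$ count the critical points $x+iy$ with $x\in I$ and $0\leq y\leq\ve$. Let $M(\delta)$ count the $j$ with $[\theta_j,\theta_{j+1}]\subset I$ and $\Delta_j\leq\delta$.

\begin{proposition}\label{P1}
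Let $\varphi$ be admissible, $0<\tau<1$, $\eta\leq\tau/100$ and $0<\ve<\ve_0(\varphi,\tau,B)$. Then
$$
M\big((4-\tau)\sqrt\ve\big)\leq M'(\ve)\leq M\big((4+\tau)\sqrt\ve\big)+2+O_{\varphi,\tau}\bigg(\sum_{j\leq N-2}\varphi\Big(\frac{\theta_{j+2}-\theta_j}{\sqrt\ve}\Big)\bigg).
$$
\end{proposition}

\begin{proposition}\label{P2}
Let $0<\delta\leq2\pi$, $0<\ve\leq\frac1{100}$ and $K=\delta\sqrt{(1/2-\eta)/\ve}$. Then
$$
M'(\ve)\ll_B\#\{j<N:\Delta_j<\delta\}+|I|e^{-K}.
$$
\end{proposition}

A critical point of height at most $\ve$ which does not come from a close pair or triple forces $|F|\gg1/\sqrt\ve$ at a point slightly above it. So we must count large values of $F$. We do this by sorting the $\theta_j$ according to the size of $\Delta_j$. A class with gaps of size $u$ behaves like a measure of density at most $1/u$, and the Cauchy transform of such a measure exceeds $a$ with frequency about $e^{-ua}$. Admissibility is exactly what lets us choose summable thresholds $a$ for the different classes.

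The outcome is the following estimate. We call a set \textit{$h$-spaced} if its points are at mutual distance at least $h$.

\begin{proposition}\label{P3}
Let $\varphi$ be admissible and $\sigma>0$. There is a $D=D(\varphi,\sigma)\geq1$ such that, for any $\theta_1\leq\cdots\leq\theta_N$ and any $D$-spaced set $\mathcal X\subset\mathbb R$,
$$
\#\{x\in\mathcal X:|F(x+iD)|>\sigma\}\ll_{\varphi,\sigma}\sum_{j<N}\varphi(\Delta_j).
$$
\end{proposition}

Sections 3 to 7 prove the propositions. The theorems and corollaries are deduced in sections 8 to 11.

\section{Lemmas on Cauchy transforms}

The first lemma is a discrete form of the classical distribution formulas of Boole \cite{Boole} and of Stein and Weiss \cite{SW}.

\begin{lemma}\label{boole}
Let $G$ be analytic in the upper half-plane, with $\Im G\leq0$ and $iyG(iy)\to A\geq0$ as $y\to\infty$. Let $\mathcal X$ be $h$-spaced and $a>0$. Then
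$$
\#\{x\in\mathcal X:|G(x+ih)|\geq a\}\leq\frac{20A}{ha}.
$$
If in addition $\Im G\geq-\pi/u$ throughout the half-plane, then
$$
\#\{x\in\mathcal X:|\Re G(x+ih)|\geq a\}\leq\frac{20Au}{h\sinh(ua)}.
$$
\end{lemma}

\begin{proof}
Put $\Phi=G/(G-ia)$. Then
$$
\Re\Phi-|\Phi|^2=-\frac{a\Im G}{|G-ia|^2}\geq0,
$$
and $y\Phi(iy)\to A/a$. By the Herglotz representation of positive harmonic functions,
$$
\Re\Phi(x+ih)=\int\frac{h\,d\nu(t)}{(x-t)^2+h^2}
$$
for a positive measure $\nu$ of mass $A/a$. For each $t$, the sum of the kernel over $x\in\mathcal X$ is at most $(2/h)\sum_{k\geq0}(1+k^2)^{-1}\leq5/h$. Wherever $|G|\geq a$ we have $|\Phi|\geq\frac12$, and so $\Re\Phi\geq\frac14$. This gives the first bound.

For the second, apply the first to $\sinh(uG)$. Its imaginary part is $\cosh(u\Re G)\sin(u\Im G)\leq0$, its constant at infinity is $Au$, and its modulus is at least $\sinh(u|\Re G|)$.
\end{proof}

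\begin{lemma}\label{smear}
Let $J\subset\{1,\ldots,N-1\}$, and suppose that $h\leq v_j\leq\Delta_j$ for $j\in J$. Put
$$
G(z)=\sum_{j\in J}\frac1{v_j}\int_{\theta_j}^{\theta_j+v_j}\frac{dt}{z-t}.
$$
Then $-\pi/h\leq\Im G\leq0$ in the upper half-plane, and for $\Im z=h$,
$$
\Big|G(z)-\sum_{j\in J}\frac1{z-\theta_j}\Big|\leq\frac\pi h.
$$
\end{lemma}

\begin{proof}
The intervals do not overlap, so $G$ is the Cauchy transform of a density lying between $0$ and $1/h$. This gives the first claim. The error in the $j$-th term is at most $\int_{\theta_j}^{\theta_j+v_j}|z-t|^{-2}dt$, and these integrals sum to at most $\pi/h$.
\end{proof}

Given $h>0$ and a real $x$, say that $\theta_j$ is \textit{near} $x$ if $|x-\theta_j|<h/2$, and \textit{far} otherwise.

\begin{lemma}\label{far}
Let $Y=|\Im F(x+ih)|$. Then
$$
\sum_{\mathrm{far}}\frac1{(x-\theta_j)^2}\leq\frac{5Y}h,\qquad
\Big|\sum_{\mathrm{far}}\frac1{x-\theta_j}-\Re F(x+ih)\Big|\leq2Y.
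$$
\end{lemma}

\begin{proof}
With $t=x-\theta_j$, the $j$-th terms of $Y$ and $\Re F(x+ih)$ are $h/(t^2+h^2)$ and $t/(t^2+h^2)$. If $|t|\geq h/2$ then
$$
\frac1{t^2}\leq\frac5{t^2+h^2},\qquad\Big|\frac1t-\frac t{t^2+h^2}\Big|\leq\frac{2h}{t^2+h^2}.
$$
If $|t|<h/2$ then $|t|/(t^2+h^2)\leq h/(t^2+h^2)$. Now sum over $j$.
\end{proof}

\section{Proof of Proposition \ref{P3}}

Put $\psi(u)=1+\log(u/\varphi(u))$, and for $k\geq1$ let
$$
u_k=2^{k-1}D,\qquad a_k=\psi(2u_k)/u_k.
$$
Since $\psi$ is increasing, $\sum_k a_k\leq4\int_{2D}^\infty\psi(u)u^{-2}du$. By admissibility we may fix $D\geq1$ so large that
$$
\frac8D+\sum_{k\geq1}a_k\leq\frac\sigma2.
$$
Let $J_0=\{j<N:\Delta_j<D\}$ and $J_k=\{j<N:u_k\leq\Delta_j<2u_k\}$, and define
$$
G_0(z)=\sum_{j\in J_0}\frac1{z-\theta_j},\qquad
G_k(z)=\frac1{u_k}\sum_{j\in J_k}\int_{\theta_j}^{\theta_j+u_k}\frac{dt}{z-t}.
$$
Apply Lemma~\ref{smear} to $\sum_{k\geq1}G_k$ with $h=D$, and bound the term $j=N$ of $F$ by $1/D$. For $\Im z=D$ this gives
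$$
|F(z)|\leq|G_0(z)|+\sum_{k\geq1}|\Re G_k(z)|+\frac{2\pi+1}D.
$$
Hence $|F(z)|>\sigma$ implies that $|G_0(z)|\geq\sigma/2$, or that $|\Re G_k(z)|\geq a_k$ for some $k\geq1$.

By the first part of Lemma~\ref{boole}, the number of $x\in\mathcal X$ for which the first alternative holds at $z=x+iD$ is at most
$$
\frac{40|J_0|}{\sigma D}\leq\frac3{\varphi(D)}\sum_{j\in J_0}\varphi(\Delta_j).
$$
For $k\geq1$ we have $-\pi/u_k\leq\Im G_k\leq0$, and $\sinh(u_ka_k)\geq\frac14e^{u_ka_k}\geq u_k/\varphi(2u_k)$. By the second part of Lemma~\ref{boole}, the number of $x\in\mathcal X$ with $|\Re G_k(x+iD)|\geq a_k$ is at most
$$
20|J_k|\varphi(2u_k)\leq20\sum_{j\in J_k}\varphi(\Delta_j).
$$
Summing over $k$ completes the proof.

\section{Lemmas on critical points near the real axis}

In this section $0<\ve\leq\frac1{100}$. Let $\mathcal Z$ be the multiset of zeros $z=x+iy$ of $F+g$ with $x\in I$ and $|y|\leq\ve$. The next lemma adapts Soundararajan's description of the zeros of $\zeta'(s)$ near the half-line \cite{Sound}.

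\begin{lemma}\label{crit}
If $z=x+iy\in\mathcal Z$, then $y>0$, $x$ is not one of the $\theta_j$, and
\begin{equation}\label{real}
\sum_j\frac1{(x-\theta_j)^2}\geq\frac{1/2-\eta}\ve,\qquad|F(x)|\leq B+1.
\end{equation}
Each element of $\mathcal Z$ is a simple zero. If the real parts of two elements differ by at most $1$, then some $\theta_j$ lies strictly between them.
\end{lemma}

\begin{proof}
Taking imaginary parts in $F(z)=-g(z)$ gives
\begin{equation}\label{imag}
\sum_j\frac y{|z-\theta_j|^2}=\Im g(z)\in[\tfrac12-\eta,\tfrac12+\eta].
\end{equation}
Thus $y>0$ and $|z-\theta_j|\geq1.4\sqrt y$ for all $j$. It follows that $z-\theta_j$ makes an angle less than $0.08$ with the real axis, and that $|x-\theta_j|\geq0.99|z-\theta_j|$. The first bound in \eqref{real} follows from \eqref{imag}. So does the second, because $|F(z)|\leq B$ and
$$
|F(z)-F(x)|\leq\sum_j\frac y{|z-\theta_j||x-\theta_j|}\leq1.
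$$

Now let $z,z'\in\mathcal Z$ have real parts within $1$ of each other and no $\theta_j$ between them. We allow $z'=z$ if $z$ is a multiple zero. The difference quotient of $F+g$ at $z,z'$ vanishes, so by \eqref{model}
$$
\Big|\sum_j\frac1{(z-\theta_j)(z'-\theta_j)}\Big|\leq1.
$$
Each term has argument at most $0.16$ in absolute value. Also
$$
|z'-\theta_j|\leq|z-\theta_j|+1.01\leq1.1\,|z-\theta_j|/\sqrt y.
$$
By \eqref{imag} the real part of the sum is at least $0.98\cdot0.49/(1.1\sqrt y)>4$, a contradiction.
\end{proof}

From now on we identify the elements of $\mathcal Z$ with their real parts.

\begin{lemma}\label{count}
Let $0<h\leq2\pi$ and $k\in\{1,2\}$. The number of $x\in\mathcal Z$ having more than $k$ near $\theta_j$ is
$$
\ll\#\{j\leq N-k:\theta_{j+k}-\theta_j<h\}.
$$
The other elements of $\mathcal Z$ can be split into $O(1)$ sets, each of them $h$-spaced.
\end{lemma}

\begin{proof}
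The $\theta_j$ near $x$ have consecutive indices. If there are any, they include an index $i$ which is either the last with $\theta_i<x$ or the first with $\theta_i>x$. If there are more than $k$, then $i\in\{j,\ldots,j+k\}$ for some $j$ with $\theta_{j+k}-\theta_j<h$. By Lemma~\ref{crit}, each $i$ arises from $O(1)$ points $x$. This proves the first claim.

An interval of length $h/3$ containing one of the other elements contains at most $k$ of the $\theta_j$. By Lemma~\ref{crit} it therefore contains $O(1)$ elements of $\mathcal Z$, and the second claim follows.
\end{proof}

\section{Proof of Proposition \ref{P1}}

Let $\sigma=\tau/100$, let $D=D(\varphi,\sigma/2)$ be as in Proposition~\ref{P3}, and put $h=D\sqrt\ve$. Choose $\ve_0$ so that $h\leq1$ and $(B+1)\sqrt\ve\leq\sigma$. The real critical points in $I$ correspond exactly to the gaps of length zero in $I$. It therefore suffices to compare $\mathcal Z$ with the gaps of positive length.

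\subsection*{The lower bound}
Results of this kind for $\zeta(s)$ are due to Zhang \cite{Zhang} and Ge \cite{Ge}. Suppose that $[\theta_j,\theta_{j+1}]\subset I$ and $0<\Delta_j\leq(4-\tau)\sqrt\ve$. For $0\leq t\leq1$ the function
$$
\Psi_t(z)=(z-\theta_j)(z-\theta_{j+1})\big(F(z)+tg(z)\big)
$$
is analytic on the rectangle $\theta_j\leq x\leq\theta_{j+1}$, $|y|\leq\ve$. We claim that it has no zero on the boundary.

It does not vanish at $\theta_j$ or $\theta_{j+1}$, where $F$ has poles. Elsewhere on the vertical sides, $|\Im F|\geq1/|y|>1>\Im g$. On the bottom side, $\Im F>0$ and $\Im g>0$. On the top side,
$$
-\Im F\geq\frac{8\ve}{(|z-\theta_j|+|z-\theta_{j+1}|)^2}\geq\frac{8\ve}{(\Delta_j+2\ve)^2}\geq\frac8{(4-\tau/2)^2}\geq\frac12+\frac\tau8>\Im g.
$$
This proves the claim, so the number of zeros of $\Psi_t$ inside the rectangle does not depend on $t$. Since $F$ changes sign on the gap, this number is positive. Thus each such gap contains an element of $\mathcal Z$ in its interior.

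\subsection*{The upper bound}
Let $E=\sum_{j\leq N-2}\varphi((\theta_{j+2}-\theta_j)/\sqrt\ve)$. By Lemma~\ref{count} with $k=2$, there are $O(E/\varphi(D))$ points $x\in\mathcal Z$ with three or more near $\theta_j$, and the rest form $O(1)$ sets which are $h$-spaced.

Rescale by $1/\sqrt\ve$ and apply Proposition~\ref{P3} twice, once to the $\theta_j$ of odd index and once to those of even index. This shows that all but $O_{\varphi,\tau}(E)$ of the remaining points satisfy
$$
|F(x+ih)|\leq\sigma/\sqrt\ve .
$$
Consider such a point $x$. Let $a$ and $b$ be the values of $\sqrt\ve/(x-\theta_j)$ at the near $\theta_j$, a missing value being taken as $0$. By \eqref{real} and Lemma~\ref{far},
$$
|a+b|\leq4\sigma,\qquad a^2+b^2\geq\tfrac12-6\sigma.
$$
Hence $-ab\geq(1-14\sigma)/4>0$. So there are exactly two near points, and they are the ends of the gap containing $x$. The length $\Delta$ of this gap satisfies
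$$
\frac{\Delta^2}\ve=\Big(\frac1a-\frac1b\Big)^2=\frac4{|ab|}+\frac{(a+b)^2}{(ab)^2}\leq16+280\sigma\leq(4+\tau)^2.
$$
By Lemma~\ref{crit} this gap contains no other element of $\mathcal Z$. At most two of the gaps obtained in this way fail to lie inside $I$, and the upper bound follows.

\section{Proof of Proposition \ref{P2}}

Put $K_0=34+2\pi(B+1)$. Lemma~\ref{crit} gives $M'(\ve)\leq2N+|I|+1\ll_B|I|$, so we may assume that $K\geq K_0+1$. Take $h=\delta$, let $n_0=\#\{j<N:\Delta_j<\delta\}$, and define
$$
G_0(z)=\sum_{\Delta_j<\delta}\frac1{z-\theta_j},\qquad
G_1(z)=\frac1\delta\sum_{\Delta_j\geq\delta}\int_{\theta_j}^{\theta_j+\delta}\frac{dt}{z-t}.
$$
There are at most $n_0$ real critical points. By Lemma~\ref{count} with $k=1$, after discarding $O(n_0)$ elements of $\mathcal Z$ we are left with $O(1)$ sets which are $\delta$-spaced, and whose points have at most one near $\theta_j$. By Lemma~\ref{boole}, after discarding $O(n_0)$ more we have $|G_0(x+i\delta)|<1/\delta$ at every remaining $x$.

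At $z=x+i\delta$, Lemma~\ref{smear} now gives $|F-G_1|\leq6/\delta$ and $|\Im F|\leq10/\delta$. By Lemma~\ref{far},
$$
\sum_{\mathrm{far}}\frac1{(x-\theta_j)^2}\leq\frac{50}{\delta^2},\qquad
\Big|\sum_{\mathrm{far}}\frac1{x-\theta_j}-\Re G_1(x+i\delta)\Big|\leq\frac{26}\delta.
$$
The first bound in \eqref{real} then shows that there is a near $\theta_j$, and that $\delta/|x-\theta_j|\geq K-8$. The second bound in \eqref{real} shows that the far terms must almost cancel this term. Therefore
$$
\delta\,|\Re G_1(x+i\delta)|\geq K-K_0.
$$
By the second part of Lemma~\ref{boole} with $u=h=\delta$, the number of such $x$ is
$$
\ll N/\sinh(K-K_0)\ll_B|I|e^{-K}.
$$

\section{Proof of the Main Theorem}

Under $w=e^{iz/n}$, the condition $e^{-\ve/n}\leq|w|\leq1$ becomes $0\leq\Im z\leq\ve$. By the Gauss--Lucas theorem $P'$ has no zeros with $|w|>1$. We have
\begin{equation}\label{logder}
\frac d{dz}\log P(e^{iz/n})=\frac i2+\frac1{2n}\sum_{j=1}^n\cot\frac{z-\theta_j}{2n}=\frac i2+\sum_{j\in\mathbb Z}\frac1{z-\theta_j},
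\end{equation}
where the last series is summed symmetrically.

Let $k$ be a large integer and $I=[0,2\pi nk)$. Let $F$ consist of the $3nk$ terms with $-2\pi nk\leq\theta_j<4\pi nk$, and let $g$ be the rest of \eqref{logder}. For $v=\Re z/(2\pi nk)\in[0,1]$ and $|\Im z|\leq1$,
$$
g(z)=\frac i2+\frac1{2\pi}\log\frac{2-v}{1+v}+O(1/k),\qquad g'(z)=O(1/k).
$$
So \eqref{model} holds with $B=1$ and $\eta=O(1/k)$. Here $M'(\ve)=nk\,m'_P(\ve)$ and $M(\delta)=nk\,m_P(\delta)+O(1)$. Divide the inequalities of Proposition~\ref{P1} by $nk$ and let $k\to\infty$. This proves the first part of the theorem.

Now suppose that $\varphi$ is not admissible, and let $C>0$ be given. Then $\varphi(u)\to0$ as $u\to\infty$, and
$$
\sum_k2^{-k}\log\frac1{\varphi(2^k)}=\infty.
$$
Fix $k_0\geq3$ with $\sum_{k\geq k_0}k^{-2}<1/(2C)$, and put $n_k=\lfloor1/(k^2\varphi(2^k))\rfloor$. Form a sequence $0=t_0<t_1<\cdots$ by taking $n_k$ gaps of length $2^k$, for $k=k_0,k_0+1,\ldots$ in turn.

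If the $r$-th gap has length $2^{k(r)}$, then $t_r\leq r2^{k(r)}$. Moreover $k(r)\leq k$ whenever $r\leq n_k$. Writing $2^{-k(r)}=\sum_{k\geq k(r)}2^{-k-1}$, we get
$$
\sum_{r\geq1}\frac1{t_r}\geq\sum_{k\geq k_0}2^{-k-1}\sum_{r\leq n_k}\frac1r\geq\sum_{k\geq k_0}2^{-k-1}\log(n_k+1)=\infty.
$$
Fix $n$ with $\sum_{1\leq r<n}1/t_r\geq1$. The function $\sum_{0\leq r<n}(v-t_r)^{-1}$ has a zero $c\in(0,t_1)$. It satisfies $1/c=\sum_{1\leq r<n}(t_r-c)^{-1}\geq1$.

Let $P$ be the polynomial of degree $n$ with normalized zeros $\sqrt\ve\,t_r$, $0\leq r<n$, and let $\ve\to0$. By \eqref{logder} and Hurwitz's theorem there is a critical point $z=\sqrt\ve(c+o(1))$. Taking imaginary parts in \eqref{logder} gives $0<\Im z\leq|z|^2/2<\ve$. Hence $m'_P(\ve)\geq1/n$.

On the other hand $m_P(5\sqrt\ve)=0$, and
$$
\sum_{j=1}^n\varphi\Big(\frac{\theta_{j+2}-\theta_j}{\sqrt\ve}\Big)\leq\sum_{j=1}^n\varphi\Big(\frac{\theta_{j+1}-\theta_j}{\sqrt\ve}\Big)\leq\sum_{k\geq k_0}\frac1{k^2}+o(1)<\frac1C.
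$$
So the upper bound fails for all small $\ve$.

\section{Proof of Theorem \ref{sharp}}

The upper bound is trivial for $\ve>\frac1{100}$. Otherwise it follows from Proposition~\ref{P2}, on taking $F$, $g$ and $I$ as in the previous section and letting $k\to\infty$.

Now let $\theta_j=j\delta$ for $1\leq j\leq n$, and suppose that $n\to\infty$ with $j/n\to s\in(0,1)$. The function $\frac12\cot(u/2)-1/u$ is analytic for $|\Re u|<2\pi$, and its contribution to \eqref{logder} is a Riemann sum. It follows that the value of \eqref{logder} at $\theta_j+z$ tends to
$$
\frac i2+\frac\pi\delta\cot\frac{\pi z}\delta+H(s),\qquad H(s)=\frac1\delta\log\frac{\sin(\delta s/2)}{\sin(\delta(1-s)/2)}.
$$
The convergence is locally uniform in $s\in(0,1)$ and $\Im z>0$. The limit has exactly one zero modulo $\delta$. This zero depends continuously on $s$, and its imaginary part is
$$
y(s)=\frac\delta{4\pi}\log\frac{\delta^2H(s)^2+(\pi+\delta/2)^2}{\delta^2H(s)^2+(\pi-\delta/2)^2}.
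$$
By Hurwitz's theorem these zeros account for all but $o(n)$ of the critical points. Hence $m'(\ve)$ is the measure of $\{s\in(0,1):y(s)\leq\ve\}$.

Now $y$ decreases as $|H|$ increases, and $y=1/(2H^2)+O_\delta(H^{-4})$. So $y(s)\leq\ve$ exactly when $|H(s)|\geq a$, for some $a=(2\ve)^{-1/2}+O_\delta(\sqrt\ve)$. This set consists of two intervals, at the ends of $(0,1)$. Each has length asymptotic to $(2/\delta)\sin(\delta/2)e^{-\delta a}$, and the theorem follows.

\section{Proof of Theorem \ref{Lfn}}

Let $t_0\in\{T+1,\ldots,T+U\}$, and put
$$
R(s)=\frac{L'}L(s)-\sum_{t_0-2\leq\gamma\leq t_0+1}\frac1{s-\frac12-i\gamma}.
$$
We use the standard estimates of \cite[Proposition 5.7]{IK}: there are $O(\ell)$ zeros in each unit range of ordinates at this height, and $L'/L(s)=\sum_{|s-\rho|<1}(s-\rho)^{-1}+O(\ell)$. They give $R(s)\ll\ell$ within distance $\frac14$ of the segment $\Re s=\frac12$, $t_0-1\leq\Im s\leq t_0$. By Cauchy's estimate, $R'(s)\ll\ell$ within distance $\frac18$ of it.

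On the segment the subtracted terms are purely imaginary. The functional equation and Stirling's formula therefore give $\Re R(s)=-\ell/2+O(1)$ there. By the bound on $R'$, the same holds within distance $1/\ell$ of the segment.

Now set $s=\frac12+it_0-iz/\ell$ and $I=(0,\ell]$. Let the $\theta_j$ be the numbers $(t_0-\gamma)\ell$ with $t_0-2\leq\gamma\leq t_0+1$. Then
$$
\frac d{dz}\log L(s)=F(z)+g(z),\qquad g(z)=-\frac i\ell R(s),
$$
and \eqref{model} holds with $B=O_L(1)$ and $\eta=O_L(1/\ell)$.

Apply Propositions~\ref{P1} and~\ref{P2} and sum over $t_0$. Each $j\in\mathcal J$ occurs for at most four values of $t_0$. At most $U$ of the gaps in $[T,T+U)$ fail to lie in a single interval $[t_0-1,t_0)$. This gives the theorem.

\section{Proof of the corollaries}

For polynomials we use the Main Theorem and Theorem~\ref{sharp}. For $L$-functions we use Theorem~\ref{Lfn} with $U=\lfloor T\rfloor$.

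\begin{proof}[Proof of Corollary 1]
Suppose that $m(\delta)=0$ for some $\delta>0$, which we may take to be at most $2\pi$. Passing to a subsequence which realizes this lower limit, we get $m'(\ve)\ll\exp(-\delta/\sqrt{2\ve})$ for small $\ve$. Then $\limsup\sqrt\ve\log m'(\ve)\leq-\delta/\sqrt2$, contrary to the hypothesis.

For the second assertion take the example of Theorem~\ref{sharp} with $\delta<\min(2\pi,c\sqrt2)$. It has $m'(\ve)\gg\exp(-c/\sqrt\ve)$ and $m(\delta/2)=0$.
\end{proof}

\begin{proof}[Proof of Corollary 2]
Let $m_2(\delta)$ be the upper density of pairs of consecutive gaps with total length at most $\delta$, so that $m_2(\delta)\leq m(\delta)$. Take $\varphi(u)=e^{-\sqrt u}$ and split the sum over triples dyadically. For small $\ve$ we obtain
$$
m\big((4-\tau)\sqrt\ve\big)\leq m'(\ve)\leq m\big((4+\tau)\sqrt\ve\big)+O_\tau\Big(\sum_{k\geq0}e^{-2^{k/2}}m_2(2^{k+1}\sqrt\ve)\Big).
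$$
If $m(2\delta)\ll m(\delta)$, both sides are $\asymp m(\sqrt\ve)$. Conversely, if $m'(\ve)\ll m(\sqrt\ve)$, the lower bound gives $m(2\sqrt\ve)\ll m(\sqrt\ve)$. This proves (i).

Under the hypotheses of (ii) the error term is $o(\ve^{A/2})$, by dominated convergence. We conclude by letting $\ve\to0$ and then $\tau\to0$.
\end{proof}

\end{document}
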